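\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}
\keywords{Kodaira problem, holomorphic two-forms, conic bundles}
\subjclass[2020]{32J27, 32J17, 32G05}
\title[Algebraic approximation by two-forms]{Algebraic approximation of ruled Kähler threefolds by means of two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a direct proof of Schrack's theorem that a compact Kähler threefold bimeromorphic to $\mathbb{P}_1\times S$, with $S$ a compact Kähler surface, is algebraically approximable. The approximation is obtained by perturbing the holomorphic two-forms of $S$. The proof needs no deformation theory of elliptic surfaces or of holomorphic maps, and no resolution of indeterminacies. We also give a short proof of Schrack's theorem on infinitesimal deformations of conic bundles.
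\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The following notion expresses that a complex structure can be made projective by an arbitrarily small change:
\begin{defn}
A compact complex manifold $X$ is \emph{algebraically approximable} if there is a proper holomorphic submersion $\mathcal{X}\to T\ni0$ of complex manifolds such that
\begin{enumerate}[(i)]
\item $\mathcal{X}_0\cong X$ and
\item $0$ lies in the closure of the set of all $t\in T$ for which $\mathcal{X}_t$ is projective.
\end{enumerate}
\end{defn}

Kodaira proved in~\cite{Kod63} that compact Kähler surfaces have this property, and Buchdahl found a second proof in~\cite{Buc08}. Voisin's examples in~\cite{Voi04} show that it can fail for Kähler manifolds of any dimension $\ge4$. In dimension three, the problem was taken up by Schrack in~\cite{Sch12} and later solved affirmatively by Lin in~\cite{Lin17b}.

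The purpose of this article is to give a simpler proof of the main approximation theorem of Schrack's paper, \cite[Theorem~4]{Sch12}:
\begin{thm}\label{thm:main}
If a compact Kähler threefold $X$ is bimeromorphic to $\mathbb{P}_1\times S$ for some compact Kähler surface $S$, then $X$ is algebraically approximable.
\end{thm}

The original proof has two parts. First, $S$ is approximated without changing a neighborhood of a given curve. For algebraic dimension $a(S)=1$, this is quoted from Kodaira's deformation theory of elliptic surfaces. For $a(S)=0$, it rests on the local Torelli theorem, on extending line bundles and their sections, and on the rigidity of neighborhoods of configurations of $(-2)$-curves. Second, the deformation is carried to $X$ by Hironaka's Chow lemma, resolution of singularities and Horikawa's theorem on deformations of maps.

Lin's more general results follow the same plan. The second part uses a resolution and Ran's stability theorem (see~\cite{Lin17a}), and the elliptic case comes from~\cite{Lin16}, which relies on Zucker's Hodge theory. Locally trivial approximations of singular spaces are now also known in great generality (\cite{BGL22}, \cite{HW26}).

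We use none of these results. In section~\ref{sec:surf}, we construct the deformed surfaces directly from their two-forms, whose cohomology classes will be
\[
[\sigma_j]+t_j[F]\quad\text{if }a(S)=1,\qquad
[\sigma]+t[\omega]-t^2[\bar\sigma]\quad\text{if }a(S)=0.
\]
In the first case the forms are given by a formula, and in the second by the implicit function theorem. The projective members are read off from the classes. In section~\ref{sec:three}, a two-form also shows that $X$ contains $\mathbb{P}_1\times(S\setminus Z)$ as an open subset, for some analytic $Z\subsetneq S$. The deformation can therefore be performed on $X$ itself, and nothing has to be blown up or down in a family.

Several of the ideas are borrowed. Gluing along a trivially deformed neighborhood is taken from~\cite{Sch12}. Describing a complex structure by a closed two-form is classical; see \cite{Don06} and \cite{SV21}. Adding the pull-back of a form on the base of a fibration is Verbitsky's degenerate twistor deformation~\cite{Ver15}. Soldatenkov and Verbitsky use it in~\cite{SV21} to make a hyperkähler Lagrangian fibration projective without changing it over an open part of the base. We localize their construction near $h^0(K_S)$ smooth fibers, so that it applies when the two-forms have zeros. The classes in the second case form the usual twistor conic; for the deformation theory of symplectic V-manifolds in general, see~\cite{Fuj83}.

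In section~\ref{sec:conic}, which is independent of the proof of Theorem~\ref{thm:main}, we also reprove \cite[Theorem~1]{Sch12}:
\begin{thm}\label{thm:conic}
If $f\colon X\to S$ is a conic bundle over a non-algebraic compact Kähler surface and $\rho(X)=\rho(S)+1$, then
\[h^1(T_X)\ge h^2(T_S)+7\chi(\mathcal{O}_S)>0.\]
\end{thm}
Here one identity between intersection numbers replaces the induction over blow-ups and the case study of singular elliptic fibers in~\cite{Sch12}. We do not treat the other theorems of that paper.

\section{Two-forms and algebraic approximability}
In this section, we list the textbook facts we need and prove two general criteria.

\subsection{Surfaces and V-surfaces}
Let $S$ be a smooth compact complex surface. We use the following (see \cite[Chapters III, IV and VI]{BHPV04}, and \cite{Dur79} for the last item):
\begin{enumerate}[(S1)]
\item If $c_1(L)^2>0$ for some line bundle $L$, then $S$ is projective. If $S$ is Kähler and not projective, then $a(S)\le1$, $h^0(K_S)\ge1$ and $\chi(\mathcal{O}_S)\ge0$.
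\item If $a(S)=1$, there is an elliptic fibration $r\colon S\to B$ over a smooth curve, and every irreducible curve on $S$ lies in a fiber.
\item If $S$ is Kähler and $a(S)=0$, its minimal model is a K3 surface or a torus without curves.
\item A connected union of smooth rational $(-2)$-curves with negative definite intersection matrix can be contracted to a singularity $\mathbb{C}^2/G$, where $G\subset\mathrm{SL}(2,\mathbb{C})$ is finite.
\end{enumerate}

By a \emph{V-surface} we mean a connected compact complex surface $M$ having at most such singularities. Forms and metrics on $M$ are given by $G$-invariant ones on the local covers. The theorems of de Rham, Dolbeault and Hodge hold as on a manifold (\cite{Sat56}, \cite{Bai56}). In particular, integration makes $H^2(\mathcal{O}_M)$ dual to the space of holomorphic two-forms.

Throughout, $T\subset\mathbb{C}^g$ is a ball around $0$, which we shrink whenever necessary.
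\begin{defn}
A \emph{deformation} $\mathcal{M}$ of a V-surface $M$ is a complex structure on the V-manifold $M\times T$ for which the projection to $T$ is a holomorphic submersion, with V-surfaces $\mathcal{M}_t$ as fibers and $\mathcal{M}_0=M$. We call it
\begin{enumerate}[(i)]
\item \emph{approximating} if there are arbitrarily small $t$ with $\mathcal{M}_t$ Moishezon;
\item \emph{trivial near} an analytic subset $Z\supset\Sing M$ if, for some open $U\supset Z$, the product of complex spaces $U\times T$ has an open holomorphic embedding into $\mathcal{M}$ over $T$ which is the identity on $U\times\{0\}$ and on $\Sing M\times T$.
\end{enumerate}
\end{defn}

\subsection{Two criteria}
The first criterion produces deformations:
\begin{lem}\label{lem:forms}
Let $\sigma_t$, $t\in T$, be closed complex two-forms on a real four-manifold $W$, smooth on $W\times T$ and holomorphic in $t$. Suppose that $\sigma_t^2=0$ and that $\sigma_t\wedge\bar\sigma_t$ has no zeros. Then $W\times T$ has a unique complex structure for which
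\[\Omega:=\sigma_t\wedge dt_1\wedge\dots\wedge dt_g\]
is holomorphic. The projection to $T$ is holomorphic, and $\sigma_t$ is a holomorphic two-form on the fiber over $t$.
\end{lem}
\begin{proof}
Since $\sigma_t^2=0$, the form $\Omega$ is decomposable at each point, and $\Omega\wedge\bar\Omega$ has no zeros. So the one-forms $\alpha$ with $\alpha\wedge\Omega=0$ are the $(1,0)$-forms of an almost complex structure, the only one for which $\Omega$ has type $(g+2,0)$. The hypotheses give $d\Omega=0$. For $\alpha$ of type $(1,0)$ we obtain $d\alpha\wedge\Omega=0$, that is, $(d\alpha)^{0,2}=0$. Hence the structure is integrable by the Newlander--Nirenberg theorem. The other claims hold because the $dt_j$ have type $(1,0)$ and closed $(p,0)$-forms are holomorphic.
\end{proof}

The second is a version of Green's density criterion (cf.~\cite{Buc08}):
\begin{lem}\label{lem:green}
Let $\mathcal{M}$ be a deformation of a V-surface $M$. Let $\sigma_{1,t},\dots,\sigma_{g,t}$ span the holomorphic two-forms on $\mathcal{M}_t$, with classes in $H^2(M,\mathbb{C})$ depending holomorphically on $t$. If some $\omega\in H^2(M,\mathbb{R})$ satisfies
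\[\omega^2>0\qquad\text{and}\qquad\omega\cdot[\sigma_{j,t}]=t_j\quad(j=1,\dots,g),\]
then $\mathcal{M}$ is approximating.
\end{lem}
\begin{proof}
By the implicit function theorem, the $g$ equations $h\cdot[\sigma_{j,t}]=0$ have a solution $t=t(h)$ for every class $h$ near $\omega$, and $t(h)\to0$ as $h\to\omega$. Take $h$ rational. By duality, it maps to zero in $H^2(\mathcal{O}_{\mathcal{M}_t})$, so by the exponential sequence a positive multiple of $h$ is the class of a line bundle on $\mathcal{M}_t$. As $h^2>0$, the minimal resolution of $\mathcal{M}_t$ is projective by~(S1).
\end{proof}

\section{Non-algebraic surfaces: deformations with prescribed periods}
\label{sec:surf}
In this section, $S$ is a compact Kähler surface and $Z\subsetneq S$ is a closed analytic subset.

\subsection{Algebraic dimension one}
Here it is enough to change the complex structure near finitely many smooth fibers:
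\begin{prop}\label{prop:a1}
If $a(S)=1$, then $S$ has an approximating deformation which is trivial near $Z$.
\end{prop}
\begin{proof}
Let $r\colon S\to B$ be as in (S2), let $F$ be a fiber and let $g:=h^0(K_S)$. The set $r(Z)$ is finite, so the smooth fibers disjoint from $Z$ cover a dense open set. Evaluations at points of this set span $H^0(K_S)^*$. We can therefore find points $x_1,\dots,x_g$ in it and a basis $\sigma_1,\dots,\sigma_g$ of $H^0(K_S)$ with $\sigma_j(x_k)\ne0$ exactly for $j=k$.

By adjunction, $K_S$ is trivial on a smooth fiber, so a section of $K_S$ vanishes either at every point of that fiber or at none. Hence the points $r(x_k)$ are distinct, and they are the centers of disjoint coordinate discs $D_k\subset B\setminus r(Z)$ such that over $D_k$ the map $r$ is smooth, $\sigma_k$ has no zeros, and
\[\sigma_j=(f_{jk}\circ r)\,\sigma_k,\qquad f_{jk}\in\mathcal{O}(D_k),\quad f_{jk}(0)=\delta_{jk}.\]
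Choose a rotation-invariant real two-form $\eta_k$ with compact support in $D_k$ and integral~$1$, and define closed forms on $S$ by
\[\sigma_{j,t}:=\sigma_j+\sum_{k=1}^g t_k\,r^*(f_{jk}\eta_k).\]

Over $D_k$ we have $\sigma_{k,t}=\sigma_k+t_kr^*\eta_k$. Since $r^*\eta_k$ has type $(1,1)$ and square zero, we get $\sigma_{k,t}^2=0$ and $\sigma_{k,t}\wedge\bar\sigma_{k,t}=\sigma_k\wedge\bar\sigma_k$ there. Lemma~\ref{lem:forms} gives a complex structure on $r^{-1}(D_k)\times T$ which is the product structure away from $r^{-1}(\supp\eta_k)\times T$. Taking the product structure everywhere else, we obtain a deformation $\mathcal{S}$ of $S$ which is trivial near~$Z$.

Over $D_k$ we have $\sigma_{j,t}=(f_{jk}\circ r)\,\sigma_{k,t}$. So each $\sigma_{j,t}$ is a closed $(2,0)$-form on $\mathcal{S}_t$, hence holomorphic. These forms agree with the $\sigma_j$ on a non-empty open set. They are thus independent, and by semi-continuity they form a basis of $H^0(K_{\mathcal{S}_t})$ for small~$t$. The mean value property gives $\int f_{jk}\eta_k=\delta_{jk}$, so that
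\[[\sigma_{j,t}]=[\sigma_j]+t_j[F].\]
Lemma~\ref{lem:green} now applies to a Kähler class $\omega$ with $\omega\cdot[F]=1$.
\end{proof}

\subsection{Algebraic dimension zero}
In this case we first contract $Z$. Triviality is then needed only near finitely many points, where it follows from Cartan's averaging argument.
\begin{prop}\label{prop:a0}
If $a(S)=0$, there are a holomorphic map $c\colon S\to M$ onto a V-surface and a finite set $P\supset c(Z)\cup\Sing M$ such that
\begin{enumerate}[(i)]
\item $c$ is an isomorphism over $M\setminus P$ and
\item $M$ has an approximating deformation which is trivial near $P$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The contraction.} Let $S'$ be the minimal model of $S$ and $C\subset S'$ the union of the curves in the image of $Z$. If $C\ne\emptyset$, then $S'$ is a K3 surface by~(S3). As its meromorphic functions are constant, Riemann--Roch gives
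\[2+\tfrac12D^2\le h^0(D)+h^0(-D)\le1\]
for every divisor $D\ne0$. So $C$ is negative definite, and by adjunction its components are smooth rational $(-2)$-curves. Let $M$ be obtained from $S'$ by contracting $C$ as in~(S4). Then (i) holds for a suitable~$P$.

A generator $\sigma$ of $H^0(K_{S'})$ gives a holomorphic two-form on $M$ without zeros: it extends to the local covers by Hartogs' theorem and cannot have an isolated zero. Next, project a Kähler class of $S'$ to the orthogonal complement of the components of $C$. The result is orthogonal to $[\sigma]$, and it has positive square because $C$ is negative definite. It restricts to zero in $H^2(C,\mathbb{R})$, so it is represented by a real closed form $\omega$ with compact support in $S'\setminus C$. We regard $\omega$ as a form on $M$ and rescale so that $\int\omega^2=1$ and $\int\sigma\wedge\bar\sigma=\frac12$. For $t\in\mathbb{C}$, the closed form
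\[\tau_t:=\sigma+t\omega-t^2\bar\sigma\]
then satisfies
\begin{equation}\label{eq:tau}
\int_M\tau_t^2=0\qquad\text{and}\qquad\int_M\omega\wedge\tau_t=t.
\end{equation}

\emph{The deformation.} We correct $\tau_t$ by an exact form so that its square vanishes pointwise. Fix a Hermitian metric on $M$ and $0<\lambda<1$. Let $A^k$ be the Banach space of $(0,2)$-forms $\gamma$ of Hölder class $C^{k,\lambda}$ with $\int\sigma\wedge\gamma=0$. The last condition says that $\gamma$ is orthogonal to the harmonic $(0,2)$-forms, which are the multiples of $\bar\sigma$. By Hodge theory, the Laplacian $\dbar\dbar^*\colon A^3\to A^1$ is an isomorphism.

Every four-form is uniquely the product of $\sigma$ with a $(0,2)$-form. By \eqref{eq:tau} and Stokes' theorem, the equation
\[\sigma\wedge\Phi(t,\gamma)=(\tau_t+d\dbar^*\gamma)^2\]
therefore defines a continuous polynomial map $\Phi\colon\mathbb{C}\times A^3\to A^1$. It vanishes at $(0,0)$, and its derivative with respect to $\gamma$ at this point is $2\dbar\dbar^*$. The implicit function theorem gives a holomorphic map $t\mapsto\gamma_t$ on a disc $T$ with $\gamma_0=0$ and $\Phi(t,\gamma_t)=0$. For small $t$, this second-order equation is elliptic at $\gamma_t$, its linearization being close to $2\dbar\dbar^*$. Schauder theory on the local covers (\cite{DN55}) thus bounds $\gamma_t$ in every $C^k$-norm, uniformly in $t$, and by Cauchy's formula $\gamma_t$ is smooth on $M\times T$. Hence, for small $T$, the forms
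\[\sigma_t:=\tau_t+d\dbar^*\gamma_t\]
satisfy the hypotheses of Lemma~\ref{lem:forms} on the local covers. By uniqueness, the resulting complex structures are invariant and fit together to a complex structure $\mathcal{M}$ on $M\times T$.

\emph{Triviality near $P$.} Write a neighborhood of a point of $P$ as $V/G$, with $V\subset\mathbb{C}^2$ a ball around $0$ and $G$ possibly trivial. Give $V\times T$ the new complex structure. The hypersurface $V\times\{0\}$ keeps its old structure, so near $(0,0)$ there is a holomorphic map $w$ to $\mathbb{C}^2$ with $w(x,0)=x$. Replacing $w$ by
\[\frac1{|G|}\sum_{u\in G}u^{-1}w(ux,t),\]
we can assume that it is equivariant. Then $(w,t)$ is an equivariant local biholomorphism to the product $\mathbb{C}^2\times T$. If $G\ne1$, it is the identity on the fixed locus $\{0\}\times T$. Taking its inverse modulo $G$ at each point of $P$, we see that the fibers of $\mathcal{M}$ are V-surfaces and that $\mathcal{M}$ is trivial near~$P$.

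Finally, $\sigma_t$ has no zeros, so it spans the holomorphic two-forms on $\mathcal{M}_t$. Since $[\sigma_t]=[\tau_t]$, the deformation is approximating by \eqref{eq:tau} and Lemma~\ref{lem:green}.
\end{proof}

\section{Passing to the threefold}
\label{sec:three}
The following observation lets us work on $X$ directly:
\begin{lem}\label{lem:open}
Let $S$ be a smooth compact surface with a holomorphic two-form $\sigma\ne0$, and let $\phi\colon\mathbb{P}_1\times S\dashrightarrow X$ be a bimeromorphic map to a compact complex manifold. Then there is a closed analytic subset $Z\subsetneq S$ such that $\phi$ maps $\mathbb{P}_1\times(S\setminus Z)$ isomorphically onto a Zariski open subset of $X$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the normalized graph of $\phi$. The projections $p\colon\Gamma\to\mathbb{P}_1\times S$ and $q\colon\Gamma\to X$ are proper modifications of smooth threefolds. So they are isomorphisms over the complements of analytic sets $N_p$ and $N_q$ of dimension $\le1$. Put $f:=\pr_2\circ p$ and
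\[Z:=\pr_2(N_p)\cup f(q^{-1}(N_q)).\]
Both $p$ and $q$ map $f^{-1}(S\setminus Z)$ isomorphically onto a Zariski open set, so we only have to show that $Z\ne S$.

By Hartogs' theorem, the form $f^*\sigma$, viewed on $X\setminus N_q$, extends to a holomorphic two-form $\sigma_X$ on $X$. We have $q^*\sigma_X=f^*\sigma$ on the smooth locus of $\Gamma$. Suppose that a component $D$ of $q^{-1}(N_q)$ maps onto $S$. Then $D$ is a divisor, so $\Gamma$ is smooth at a general point of $D$. At such a point, $f^*\sigma$ restricts to a non-zero form on $D$. But $q^*\sigma_X$ restricts to zero because $\dim q(D)\le1$, a contradiction.
\end{proof}

We can now prove the main result:
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Small deformations of $X$ are Kähler (\cite{KS60}), and a Kähler Moishezon manifold is projective (\cite{Moi66}). So it suffices to approximate $X$ by Moishezon manifolds. If $S$ is projective, the constant family does this.

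Otherwise $h^0(K_S)\ge1$, and we choose $Z$ as in Lemma~\ref{lem:open}. If $a(S)=1$, we put $(M,P):=(S,Z)$ and apply Proposition~\ref{prop:a1}. If $a(S)=0$, we take $(M,P)$ from Proposition~\ref{prop:a0}. In both cases we have
\begin{enumerate}[(i)]
\item a bimeromorphic map $\phi\colon\mathbb{P}_1\times M\dashrightarrow X$ which is an open embedding on $\mathbb{P}_1\times(M\setminus P)$ and
\item an approximating deformation $\mathcal{M}$ of $M$ containing a product $U\times T$, where $U\supset P$ is open, such that $\mathcal{M}\setminus(P\times T)$ is smooth over $T$.
\end{enumerate}
For $P\subset N\subset M$ we write $X_N:=X\setminus\phi(\mathbb{P}_1\times(M\setminus N))$. This set is open if $N$ is open and compact if $N$ is compact. We define
\[\mathcal{X}:=\Bigl(\mathbb{P}_1\times\bigl(\mathcal{M}\setminus(P\times T)\bigr)\Bigr)\cup\bigl(X_U\times T\bigr),\]
where the two pieces are glued along $\mathbb{P}_1\times(U\setminus P)\times T$ by $\phi\times\mathrm{id}$. Both pieces are smooth over $T$, and $\mathcal{X}_0=X$.

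Choose an open set $N$ with $P\subset N\subset\overline N\subset U$. Two points of $\mathcal{X}$ not lying in a common piece are separated by $X_N\times T$ and $\mathbb{P}_1\times(\mathcal{M}\setminus(\overline N\times T))$, so $\mathcal{X}$ is Hausdorff. It is proper over $T$, being the union of $X_{\overline N}\times T$ and $\mathbb{P}_1\times(\mathcal{M}\setminus(N\times T))$.

The identity of the first piece and the bimeromorphic map $\phi\colon\mathbb{P}_1\times U\dashrightarrow X_U$ glue to a bimeromorphic map $\mathbb{P}_1\times\mathcal{M}_t\dashrightarrow\mathcal{X}_t$. Hence $\mathcal{X}_t$ is Moishezon whenever $\mathcal{M}_t$ is.
\end{proof}

\section{A further result: infinitesimal deformations of conic bundles}
\label{sec:conic}
Let $f\colon X\to S$ be a conic bundle, that is, a holomorphic map from a compact complex manifold all of whose fibers are plane conics. We recall its standard description (\cite[\S1]{Sar82}; see \cite{PS19} for the analytic setting and for discriminant curves on non-algebraic surfaces). The sheaf $E:=f_*K_{X/S}^*$ is a rank-three bundle, and $X$ is a divisor in $\lvert\mathcal{O}(2)\otimes\det E^*\rvert$ on $\mathbb{P}(E)$. The singular fibers lie over a reduced, possibly empty curve $\Delta\in\lvert\det E^*\rvert$ with at most nodes. They are pairs of distinct lines over the smooth points of $\Delta$ and double lines over the nodes. We write $K:=K_S$ and $\chi:=\chi(\mathcal{O}_S)$.

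The assumption on the Picard number enters only through a well-known inequality (cf.~\cite{Miy83}):
\begin{lem}\label{lem:disc}
If $\rho(X)=\rho(S)+1$, then $\Delta\cdot(K+\Delta)\ge0$.
\end{lem}
\begin{proof}
Otherwise $2p_a(C)-2+C\cdot(\Delta-C)<0$ for some component $C$ of $\Delta$. Then $C\setminus\Sing\Delta$ is $\mathbb{P}_1$ or $\mathbb{C}$, hence simply connected, so $f^{-1}(C)$ has two components $D_1$ and $D_2$. Let $\ell_1+\ell_2$ be a general fiber over $C$, with $\ell_i\subset D_i$. Then $D_1\cdot\ell_2=-D_1\cdot\ell_1>0$. But $K_X$ and $f^*NS(S)$ span $NS(X)\otimes\mathbb{Q}$ by hypothesis, and each of these classes has the same degree on $\ell_1$ and $\ell_2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
As in~\cite{Sch12}, we start from Riemann--Roch. Pushing forward the normal sequence of $X\subset\mathbb{P}(E)$ and the relative Euler sequence gives
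\[\begin{split}
\chi(T_X)&=\chi(T_S)+\chi(E^*\otimes E)-\chi(S^2E\otimes\det E^*)\\
&=(2K^2-10\chi)+(9\chi+2\Delta^2-6c_2(E))\\
&\qquad-(6\chi+2\Delta^2-5c_2(E)-K\cdot\Delta)\\
&=2K^2+K\cdot\Delta-c_2(E)-7\chi.
\end{split}\]
We rearrange this as
\[-3\chi(T_X)-21\chi=\bigl(3c_2(E)-\Delta^2\bigr)+5\Delta\cdot(K+\Delta)-4(K+\Delta)^2-2K^2.\]
All four summands on the right are non-negative. For the first, this is the inequality $3c_2\ge c_1^2$, valid for every rank-three bundle on a non-algebraic compact surface by \cite[Théorème~3.1]{BL87}. For the second it is Lemma~\ref{lem:disc}, and for the last two it is~(S1). Moreover, $H^3(T_X)\cong H^0(\Omega^1_X\otimes K_X)^*=0$, as $\Omega^1_X\otimes K_X$ is negative on smooth fibers. Hence
\[h^1(T_X)\ge h^2(T_X)+7\chi.\]

The kernel of $df\colon T_X\to f^*T_S$ is reflexive of rank one, thus a line bundle. It has degree $2$ on smooth fibers, so its $H^3$ vanishes by Serre duality. The cokernel of $df$ is supported in dimension $\le1$, so its $H^2$ vanishes. Therefore $H^2(T_X)$ surjects onto $H^2(f^*T_S)=H^2(T_S)$, which proves the first inequality of the theorem.

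By (S1), we have $\chi\ge0$ and $h^0(K)>0$. If $\chi=0$, then $h^0(\Omega^1_S)=1+h^0(K)>0$, and tensoring a one-form with a two-form gives $h^2(T_S)=h^0(\Omega^1_S\otimes K)>0$. This proves the second inequality.
\end{proof}

\end{document}
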